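\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\e{\bar e}
\def\ep{\varepsilon}

\begin{document}

\title{Thermodynamic curvature and critical points of multiply spinning anti-de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Weinhold and Ruppeiner curvature scalars of asymptotically anti-de Sitter Myers-Perry black holes are obtained in closed form for every dimension $D\ge4$ and any number of independent angular momenta, both at fixed pressure and with the thermodynamic volume as a state variable. At positive temperature the singular set is exactly the spinodal surface of the heat capacity at constant angular velocities, together with the non-rotating states when the volume varies. All four scalars diverge to $+\infty$ on the spinodal boundary of the stable region.

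For singly spinning black holes the curvature is known to be finite at the critical points of the ensemble with fixed angular momentum. We prove that this holds for arbitrary spins if and only if $D\le6$. In every dimension $D\ge7$ there are critical points at which all four scalars diverge, and for large $D$ such a point can be the global minimum of the free energy within the Myers-Perry family.
\end{abstract}

\section{Introduction}

The second derivatives of a thermodynamic potential decide whether an equilibrium state is stable. They also define a metric on the space of states \cite{Weinhold,Ruppeiner}, and for a fluid the curvature of this metric diverges at the critical point. Anti-de Sitter (AdS) black holes have critical points too \cite{CCK}, so one can ask whether their thermodynamic curvature behaves in the same way.

Dolan \cite{Dolan} studied this question in $D$ space-time dimensions. For black holes with one angular momentum $J$ he calculated the Weinhold and Ruppeiner scalars, first at fixed cosmological constant and then with the cosmological constant treated as a pressure \cite{KRT}. He found that they diverge with the heat capacity $C_\Omega$ at constant angular velocity and are finite at the critical point, which is determined by $C_J$. A black hole in $D$ dimensions has $\lfloor (D-1)/2\rfloor$ independent angular momenta, however, and with several of them the phase diagram has further critical points, triple points and higher multiple points \cite{AKMS,WuMann}. The purpose of this paper is to treat the whole state space.

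For asymptotically flat black holes the curvature has been calculated for two spins in $D=5$ \cite{AP1} and for several equal spins in any dimension \cite{ART,AP2}. Kerr-AdS in $D=4$ was studied in \cite{SSS,Sahay}. The Hessian for general spins is used to define the ultra-spinning surface \cite{DFMS}. The AdS response functions for general spins were found in \cite{Stability}, where stability was mapped out for configurations with equal non-zero spins. The relation between the choice of potential and the heat capacity that controls the curvature is explained in \cite{BN,MM}, and other metrics, with $J$ held fixed, do diverge at the critical point \cite{WeiLiu}. We are not aware of an earlier calculation of the curvature for general spins, or of a study of whether the critical points avoid its singularities.

The calculation rests on a formula which expresses the mass as the maximum, over one auxiliary variable, of a sum with one term for each spin. This makes the Ricci scalars accessible by hand. It also shows that the conclusion of \cite{Dolan} about critical points extends to all spins for $D\le6$ and fails for every $D\ge7$.

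In \S\ref{sec:metrics} we collect the facts needed about Hessian metrics. The Ricci scalars and their singularities are given in \S\ref{sec:MP}, critical points are treated in \S\ref{sec:crit}, and \S\ref{sec:conc} contains the conclusions. Three appendices complete the proofs.

\section{Thermodynamic metrics}\label{sec:metrics}

Let $g$ and $C$ be the tensors of second and third derivatives of a potential. The Ricci scalar of $g$, with the convention that a sphere has positive curvature, is \cite{Shima}
\beq
\tfrac14\bigl(|C|^2-|\mathrm{tr}\,C|^2\bigr). \label{hess}
\eeq
At fixed pressure the Weinhold metric comes from the mass $M(S,J_i)$. When the pressure varies it comes from $U(S,J_i,V)=M-PV$. Write either potential as $E(S,X)$, and let $n$ be the number of its arguments. The Ruppeiner metric $\tilde g$ comes from $-S(E,X)$.

Put $s=S/2\pi$ and $E=s\hat E(1/s,X/s)$, and let $\hat g$ and $\hat C$ be the second and third derivatives of $\hat E$. Expanding to third order along straight lines gives, as quadratic and cubic forms,
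\[
g=s\hat g,\qquad C=s(\hat C-3\sigma\hat g),\qquad \tilde g=g/T,\qquad \tilde C=(C-3\theta g)/T,
\]
where $\sigma=d\ln s$ and $\theta=d\ln T$. By (\ref{hess}) the Weinhold and Ruppeiner scalars are
\beq
R=\frac{{\cal R}(\sigma)}{4s},\qquad \widetilde R=\frac{T\,{\cal R}(\sigma+\theta)}{4s}, \label{RR}
\eeq
where, with $\tau=\mathrm{tr}\,\hat C$ and all contractions taken with $\hat g$,
\beq
{\cal R}(\xi)=|\hat C|^2-\langle\tau,\tau\rangle+2(n-1)\langle\tau,\xi\rangle-(n-1)(n+2)\langle\xi,\xi\rangle. \label{calR}
\eeq

Suppose now that a potential is the stationary value of a function $\Psi$ with respect to auxiliary variables. Then \emph{its second and third derivatives are the restrictions of $\Psi''$ and $\Psi'''$ to the stationary manifold.} To see this, lift a straight line to a curve $\gamma$ in that manifold. The vectors $\ddot\gamma$ and $\dddot\gamma$ point in auxiliary directions, which are annihilated by both $\Psi'$ and $\Psi''(\dot\gamma,\cdot)$. The chain rule therefore leaves only $\Psi''(\dot\gamma,\dot\gamma)$ and $\Psi'''(\dot\gamma,\dot\gamma,\dot\gamma)$.

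\section{Asymptotically AdS Myers-Perry black holes}\label{sec:MP}

\subsection{Multiply spinning black holes}

The solutions \cite{GLPP} are labelled by the horizon radius $r$, by $\lambda=16\pi P/\{(D-1)(D-2)\}>0$, and by rotation parameters with $\lambda a_i^2<1$. We let $N$ angular momenta vary, with $1\le N\le\lfloor(D-1)/2\rfloor$, and consider states with $T>0$. The geometry of \cite{Dolan} is the case $N=1$.

Put $p=D-2$ and set $a_i=0$ for $N<i\le p$. Define
\begin{gather*}
h=\frac{\lambda r^2+1}{2r},\qquad b=\frac{\lambda r^2-1}{2r},\\
e_i=h\,\frac{1+\lambda a_i^2}{1-\lambda a_i^2},\qquad
k_i=h\,\frac{r^2-a_i^2}{r^2+a_i^2},\qquad
j_i=\frac{2ha_i}{1-\lambda a_i^2},
\end{gather*}
and
\[
z_i=e_i+b,\quad t_i=k_i-b>0,\quad u_i=1/e_i,\quad v_i=1/k_i,\quad \delta_i=v_i-u_i .
\]
The thermodynamic quantities of \cite{GPP}, in the form listed in \cite{Stability}, become
\beq
S=\frac\varpi4\prod_{i=1}^p\frac{z_i}{\lambda},\quad J_i=sj_i,\quad M=s\sum_{i=1}^pe_i,\quad 2\pi T=b+\sum_{i=1}^pk_i, \label{thermo}
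\eeq
and $\Omega_i=t_ij_i$. Here $\varpi$ is the volume of the unit $p$-sphere. We shall use the identities
\beq
h^2-b^2=z_it_i=\lambda,\qquad h^2-k_i^2=\Omega_i^2=t_i(e_i-k_i),\qquad b\delta_i=1-h^2u_iv_i. \label{ids}
\eeq

The entropy can be treated as one more spin. Introduce an index $0$ with
\[
j_0=1/s,\qquad k_0=b,\qquad v_0=\delta_0=1/b,\qquad u_0=t_0=z_0=0,
\]
and write $[F]=\sum_{I=0}^pF_I$. Explicit sums over $I$ will run from $0$ to $N$. Two sums occur throughout,
\[
K=[u]>0,\qquad Z=[v].
\]

Since $e_i=\{b^2+\lambda(1+j_i^2)\}^{1/2}$, the function
\beq
\Psi(j_I,b,\lambda)=\sum_{i=1}^p\Bigl(e_i-b\ln\frac{e_i+b}{\lambda}\Bigr)-b\ln\frac{\varpi j_0}{8\pi} \label{Psi}
\eeq
can be considered with $b$ as an independent variable. The condition $\partial_b\Psi=0$ is the first equation of (\ref{thermo}), and $\partial_b^2\Psi=-K<0$. Hence
\beq
M=s\,\max_b\Psi . \label{mass}
\eeq

\subsection{Thermodynamic geometry}

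\subsubsection{Fixed pressure}

Here $n=N+1$. Introduce the vectors
\[
f_I=v_Ij_I\,\partial/\partial j_I,\qquad \mu=\partial/\partial b,\qquad \nu=\mu+\sum_If_I,
\]
and the diagonal form
\[
G=\sum_IG_I\,dj_I^2+K\,db^2,\qquad G_i=k_it_iu_i,\qquad G_0=b/j_0^2 .
\]
Differentiating (\ref{Psi}) gives
\[
d(\partial_b\Psi)=-G(\nu,\cdot),\qquad \Psi''=G-2\,db\;G(\nu,\cdot).
\]
So $\hat g$ is the restriction of $G$ to the orthogonal complement of $\nu$. Since $G(f_I,f_I)=\delta_I$ and $G(\nu,\nu)=Z$,
\beq
\hat g^{-1}=\sum_I\frac{f_I\otimes f_I}{\delta_I}+\sum_{a}\ep_a\,a\otimes a,\qquad \ep_\mu=\frac1K,\quad \ep_\nu=-\frac1Z, \label{inv}
\eeq
where $a$ runs over $\mu$ and $\nu$.

In the co-ordinates $(j_1,\dots,j_N,b)$ the metric is a diagonal form plus a term of rank one,
\[
\hat g=\sum_{i=1}^NG_i\,dj_i^2+K\,db^2+b\sigma^2,\qquad \sigma=\sum_{i=1}^NG_iv_ij_i\,dj_i+K\,db,
\]
and so
\beq
\det\hat g=K\,bZ\prod_{i=1}^Nk_it_iu_i. \label{det}
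\eeq
For $b\ge0$ the metric is positive. For $b<0$ it is positive exactly when all $k_i>0$ and $bZ>0$.

Let $\Sigma$ be the zero set of (\ref{det}). It consists of the surface $Z=0$, on which $b<0$, and of the points where at least two of the $k_i$ vanish. The latter are limits of points with $Z=0$. The heat capacity \cite{Stability} is
\[
C_{\Omega,P}=\frac{2\pi TS}{bZ}\sum_{i=1}^pv_i ,
\]
so $\Sigma$ is the closure of its set of poles. The sheet $\Sigma_0$ on which all $k_i>0$ bounds the stable region. The other sheets contain ultra-spinning black holes, with some $|a_i|>r$.

Because (\ref{Psi}) is a sum, $\hat C=\Psi'''$ has no components involving two different indices $I$. The remaining components are
\begin{gather*}
\hat C(f_I,f_I,f_I)=\delta_I^2(b\delta_I-3),\qquad \hat C(f_I,f_I,a)=\delta_IA_{Ia},\\
\hat C(f_I,a,a')=\delta_IB_{Iaa'},\qquad \hat C(a,a',a'')=C_{aa'a''}.
\end{gather*}
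They are derived in appendix \ref{app:C}. With the index $I$ suppressed,
\beq
\begin{gathered}
A_\mu=v-2u+bu\delta,\qquad A_\nu=u-2v+bv\delta,\\
B_{\mu\mu}=u(1+bu),\qquad B_{\mu\nu}=\delta+buv,\qquad B_{\nu\nu}=v(bv-1),\\
C_{\mu\mu\mu}=b[u^3],\quad C_{\mu\mu\nu}=[uB_{\mu\nu}],\quad C_{\mu\nu\nu}=[vB_{\mu\nu}],\quad C_{\nu\nu\nu}=b[v^3].
\end{gathered}\label{table}
\eeq
For a covector $\xi$ put $\xi_I=\xi(f_I)/\delta_I$ and $\xi_a=\xi(a)$. Then (\ref{inv}) gives
\beq
\begin{aligned}
\langle\xi,\xi'\rangle&=\sum_I\delta_I\xi_I\xi'_I+\sum_a\ep_a\xi_a\xi'_a,\\
|\hat C|^2&=\sum_I\Bigl\{\delta_I(b\delta_I-3)^2+3\sum_a\ep_aA_{Ia}^2+3\delta_I\sum_{a,a'}\ep_a\ep_{a'}B_{Iaa'}^2\Bigr\}\\
&\qquad+\sum_{a,a',a''}\ep_a\ep_{a'}\ep_{a''}C_{aa'a''}^2,\\
\tau_I&=b\delta_I-3+\sum_a\ep_aB_{Iaa},\qquad \tau_a=\sum_IA_{Ia}+\sum_{a'}\ep_{a'}C_{aa'a'}.
\end{aligned}\label{closed}
\eeq
The non-zero components of $\sigma$ and $\theta$ are
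\[
\sigma_0=-1,\quad \sigma_\nu=-\frac1b,\qquad \theta_I=-\frac{t_I}{[k]},\quad\theta_\mu=\frac{[1-tu]}{[k]},\quad\theta_\nu=\frac{bZ}{[k]} .
\]
Equations (\ref{RR}), (\ref{calR}), (\ref{table}) and (\ref{closed}) give both Ricci scalars for all $D$ and all spins, in terms of single sums over the spins. Off $\Sigma$ the metric is analytic and invertible, so any apparent poles there, at $b=0$ or $k_i=0$, cancel. The formulae also have a regular limit $\lambda\to0$.

To describe the singularities put
\[
W=-[v^3],\qquad w_I=(h^2-k_I^2)v_I^3,\qquad Q=h^2W[wu^2]+[wu]^2.
\]
It is shown in appendix \ref{app:sing} that near $Z=0$
\beq
R=\frac{\Gamma_P}{2sZ^2}+O(Z^{-1}),\qquad \widetilde R=\frac{T\,\Gamma_P}{2sZ^2}+O(Z^{-1}), \label{pole}
\eeq
with
\beq
\Gamma_P=\sum_{i=1}^Nv_i^2t_iu_i\,(h^2W+w_i)+\frac QK . \label{GP}
\eeq
On $\Sigma_0$ we have $w_i\ge0$ and $W=(\sum_{i=1}^pv_i)^3-\sum_{i=1}^pv_i^3>0$. Therefore $Q\ge0$ and $\Gamma_P>0$ there.

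The equation $Z=0$ can be solved rationally for $b$. Hence $\Gamma_P$ is one and the same rational function of $h$ and the $k_i$ on every sheet. It is positive on $\Sigma_0$, so it is non-zero on a dense subset of $\Sigma$. We conclude:

\medskip\noindent\emph{At fixed pressure $R$ and $\widetilde R$ are analytic off $\Sigma$ and unbounded in every neighbourhood of every point of $\Sigma$. Both tend to $+\infty$ at every point of $\Sigma_0$.}

\subsubsection{Varying pressure}

Now $n=N+2$, and $U/s$ is the stationary value of $\Psi-PV/s$ with respect to both $b$ and $\lambda$. The added term is bilinear in $\lambda$ and $V/s$, so $\hat C$ is still the restriction of $\Psi'''$. In the co-ordinates $(j_I,\lambda)$ the metric acquires the extra term
\[
-\partial_\lambda^2(M/s)\,d\lambda^2=L\Bigl(\frac{d\lambda}{2\lambda}\Bigr)^2,\qquad L=\sum_{i=1}^pe_i-p\e,\qquad \e=\frac pK .
\]
Here $\e$ is the harmonic mean of the $e_i$. Since $N<p$, we have $L>0$ unless all $J_i$ vanish, in agreement with the known positivity of the adiabatic compressibility \cite{Stability}.

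The vector $2\lambda\partial_\lambda$ at fixed $S$ and $J_i$ lifts to
\[
\rho=2\lambda\,\partial_\lambda+(b+\e)\,\partial_b .
\]
\emph{Equations (\ref{inv}) and (\ref{closed}) remain valid with $a$ running over $\mu,\nu,\rho$ and with $\ep_\rho=1/L$.} The new components, also derived in appendix \ref{app:C}, are $\sigma_\rho=0$, $\theta_\rho=1+\e\theta_\mu$ and
\beq
\begin{gathered}
A_\rho=1+\e A_\mu,\qquad B_{\mu\rho}=\e B_{\mu\mu},\\
B_{\nu\rho}=1+\e B_{\mu\nu},\qquad B_{\rho\rho}=\e^2B_{\mu\mu}-z,\\
C_{\rho\mu\mu}=K+\e C_{\mu\mu\mu},\quad C_{\rho\mu\nu}=K+\e C_{\mu\mu\nu},\quad C_{\rho\nu\nu}=Z+\e C_{\mu\nu\nu},\\
C_{\rho\rho\mu}=\e^2C_{\mu\mu\mu}-bK,\quad C_{\rho\rho\nu}=C_{\rho\rho\mu}+[\delta B_{\rho\rho}],\quad C_{\rho\rho\rho}=3L+\e C_{\rho\rho\mu}.
\end{gathered}\label{table2}
\eeq

As a check take $D=5$, $N=1$, $r=1/4$ and $\lambda r^2=a_1^2/r^2=1/2$, so that $(h,b,e_1,k_1)=(3,-1,5,1)$. Substitution gives $sR\approx7.7633$ and $S\widetilde R\approx42.179$ at fixed pressure, and $sR\approx108.00$ with varying pressure. These agree with the polynomial expressions in appendix B of \cite{Dolan}.

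For $J\ne0$ the expansion (\ref{pole}) holds with $\Gamma_P$ replaced by
\beq
\Gamma_V=\Gamma_P+\frac1L\Bigl(\e^2Q-\frac{\lambda W}{b}\Bigr), \label{GV}
\eeq
which is again positive on $\Sigma_0$ and rational. As $J\to0$ both scalars grow like $1/L$, with coefficients that are non-zero rational functions of $b/h$. Both statements are proved in appendix \ref{app:sing}. Hence:

\medskip\noindent\emph{With varying pressure the singular set of $R$, and of $\widetilde R$, is exactly $\Sigma\cup\{J=0\}$. Both scalars tend to $+\infty$ at every rotating state in $\Sigma_0$.}

\section{Critical points}\label{sec:crit}

A critical point is a state at which
\[
E_2=s\,\partial_s^2M\qquad\text{and}\qquad E_3=s^2\,\partial_s^3M
\]
both vanish, the derivatives being taken at fixed $J_i$ and $P$. We now take $N=\lfloor(D-1)/2\rfloor$ and prove three statements.
\begin{itemize}
\item[(i)] \emph{All four Ricci scalars are finite at a critical point if $D\le6$, or if only one spin is non-zero, or if all $|a_i|<r$.}
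\item[(ii)] \emph{For every $D\ge7$ there is a critical point with $\lambda>0$ and $T>0$ at which all four Ricci scalars tend to $+\infty$.}
\item[(iii)] \emph{For all sufficiently large $D$ this point can be chosen so that $\partial_s^4M>0$ and so that, at its own temperature, it is the global minimum of $M-TS$ among Myers-Perry black holes with the same $J_i$ and $P$.}
\end{itemize}

Put
\[
x_I=k_I\delta_I=1-k_Iu_I\ge0,\qquad q=[x]/K,\qquad \omega_I=q+k_I .
\]
The lift of $s\partial_s$ is $q\mu-\sum_Ik_If_I$. On this vector $\hat g$ takes the value $E_2$, and $\hat C-3\sigma\hat g$ takes the value $E_3$. Using (\ref{table}),
\beq
E_2=[x\omega],\qquad E_3=b\,[(u\omega-1)^3]-3[xu\omega^2]. \label{E23}
\eeq
The definitions also give
\beq
[u\omega]=p+1,\qquad [\delta\omega]=qZ. \label{sums}
\eeq
On $Z=0$ we have $[\delta]=-K$, so $KE_2=[k\delta]^2-[\delta][k^2\delta]$. This expression is unchanged by a common shift of the $k_I$. Shifting by $b$, or using Lagrange's identity, gives
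\beq
KE_2=[t\delta]^2+K[t^2\delta]=-\sum_{I<I'}\delta_I\delta_{I'}(k_I-k_{I'})^2. \label{Lag}
\eeq

For (i) it is enough to show that there are no critical points on $\Sigma$ or at $J=0$. At $J=0$ the equation $E_2=0$ gives $h=-pb$, and then $E_3=-b(1-p^{-2})\neq0$. On the rest of $\Sigma_0$ all $\delta_i\ge0$ and some $\delta_i>0$, so (\ref{Lag}) gives $E_2>0$. With one non-zero spin it gives $KE_2=-\delta_1t_1^2/b\ne0$. This settles $D=4$ and the last two cases of (i).

On the ultra-spinning sheets with several spins, the terms of (\ref{Lag}) have both signs and $E_2$ can vanish. Appendix \ref{app:crit} shows that this does not happen in $D=5$. It shows that in $D=6$ we have $E_3>0$ wherever $E_2=0$ on $\Sigma$, and that for $D\ge7$ the two functions have a common zero on $\Sigma$. It also proves (iii).

The limit $\lambda=0$ contains an explicit example. In $D=7$ take
\[
a_1=r\tan54^\circ,\qquad a_2=r\tan18^\circ,\qquad a_3=0 .
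\]
In units with $h=1$ this has $k_1+k_2=\frac12$, $k_1k_2=-\frac14$ and $q=\frac12$, from which $Z=E_2=E_3=0$.

\section{Conclusions}\label{sec:conc}

The mass formula (\ref{mass}) gives the Weinhold and Ruppeiner scalars of all neutral Myers-Perry-AdS black holes, with or without a fluctuating volume. At positive temperature the only singularities are on the spinodal of $C_{\Omega,P}$ and, when the volume fluctuates, at the incompressible states $J=0$.

The curvature is finite at the critical points of singly spinning black holes because their $C_J$ and $C_\Omega$ spinodals do not meet at non-zero spin. For $D\ge7$ the spinodals meet even at critical points. These points require the spins to be tuned, and the divergence there is the ordinary one associated with $C_\Omega$. The curvature therefore cannot be used either to locate critical points or to exclude them.

The points in (ii) and (iii) have $|a_1|>r$ and $\Omega_1^2>\lambda$, and they are not stable when the angular momenta fluctuate. Statement (iii) compares Myers-Perry black holes only and says nothing about dynamical stability. We have not determined the smallest dimension in which it holds.

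\appendix

\section{Third derivatives of the potential}\label{app:C}

Regard $e_i,t_i,k_i$ as functions of $(j_i,b,\lambda)$. From (\ref{ids}),
\[
\mu(e,t,k)=(bu,\,-tu,\,1-tu),\qquad \nu(e,t,k)=(zv-1,\,-tv,\,bv).
\]
The components of $\theta$ follow from these. Since $\partial^2\Psi/\partial j_I^2=G_I$, we have $A_{Ia}=a\ln|G_I|$ and $\hat C(f_I,f_I,f_I)=\delta_I(A_{I\nu}-A_{I\mu})$. Differentiating $\partial_b^2\Psi=-[u]$ gives $C_{\mu\mu\mu}$ and $B_{\mu\mu}$.

The rest of (\ref{table}) follows from $\nu=\mu+\sum_If_I$, which implies
\[
B_{\mu\nu}=B_{\mu\mu}+A_\mu,\qquad B_{\nu\nu}=B_{\mu\nu}+A_\nu,\qquad C_{aa'\nu}=C_{aa'\mu}+[\delta B_{aa'}].
\]
The term $I=0$ is checked directly from $-b\ln j_0$.

For (\ref{table2}) let $\ell=2\lambda\partial_\lambda+b\partial_b$. Scaling (\ref{Psi}) gives $\ell\Psi=\Psi+pb$. Differentiating this identity once gives
\[
\Psi''(\ell,\mu)=p,\quad \Psi''(\ell,f_i)=\delta_ie_i,\quad \Psi''(\ell,f_0)=-1,\quad \Psi''(\ell,\ell)=-\sum_{i=1}^pe_i .
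\]
So $\rho=\ell+\e\mu$ obeys $\Psi''(\rho,\mu)=0$ and $\Psi''(\rho,\rho)=-L$, as stated in the text.

Differentiating twice gives $\hat C(\ell,\cdot,\cdot)=G$ on vectors with $d\lambda=0$, and
\[
\hat C(\ell,\ell,f_I)=-\delta_Iz_I,\quad \hat C(\ell,\ell,\mu)=-2p-bK,\quad \hat C(\ell,\ell,\ell)=3\sum_{i=1}^pe_i+2pb .
\]
Expanding $\rho=\ell+\e\mu$ now gives (\ref{table2}).

\section{Singularities of the Ricci scalars}\label{app:sing}

\subsection*{The spinodal}

The terms of order $\ep_\nu^3$ cancel in (\ref{calR}). On $Z=0$ we have $\xi_\nu=-1/b$ for both metrics, and $C_{\nu\nu\nu}=-bW$. The coefficient of $\ep_\nu^2$ is therefore $2\Gamma$, where
\[
\Gamma=\sum_I\bigl(\delta_IB_{I\nu\nu}^2+bWA_{I\nu}\bigr)+\sum_{a\ne\nu}\ep_a\bigl(C_{a\nu\nu}^2+bWC_{aa\nu}\bigr)+(n-1)W .
\]
From (\ref{ids}) we obtain $bA_{0\nu}=-1$, $B_{0\nu\nu}=0$ and, for $i\ge1$,
\[
1+bA_\nu=h^2v^2tu,\qquad wu=v^2t\delta,\qquad \delta B_{\nu\nu}^2=v^2tu\,w .
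\]
Using $bB_{\mu\nu}=1-\lambda uv$ and $[v]=0$ we also find
\begin{gather*}
bC_{\mu\mu\nu}=K-\lambda[u^2v],\qquad bC_{\mu\nu\nu}=-\lambda[uv^2],\\
[wu]=bW-\frac\lambda b[uv^2],\qquad h^2[wu^2]=2\lambda[uv^2]-b^2W-\lambda[u^2v].
\end{gather*}
Hence $C_{\mu\nu\nu}^2+bWC_{\mu\mu\nu}=Q+KW$, which proves (\ref{GP}).

With varying pressure $\Gamma$ increases by $W+(C_{\rho\nu\nu}^2+bWC_{\rho\rho\nu})/L$. On $Z=0$,
\[
C_{\rho\nu\nu}=\e C_{\mu\nu\nu},\qquad C_{\rho\rho\nu}=\e^2C_{\mu\mu\nu}-bK-[\delta z].
\]
Summing $b\delta_iz_i=e_i-\lambda v_i-b^2u_i$ gives $b[\delta z]=L+\e^2K+\lambda/b-b^2K$, and (\ref{GV}) follows.

\subsection*{Non-rotating states}

Let $j=(j_1,\dots,j_N)\to0$ with $b\ne0$ and $h+pb\ne0$. Then $L$ is of exact order $|j|^4$, while $\delta_i$ and $B_{i\rho\rho}$ are $O(|j|^2)$. Expanding the $u_i$ about their mean gives $C_{\rho\rho\mu}/L\to3b/h^2$, so $C_{\rho\rho\rho}/L\to\gamma=3(h+b)/h$. The terms of (\ref{calR}) containing $B_{i\rho\rho}$, $C_{\rho\rho\mu}$ or $C_{\rho\rho\nu}$ are $O(|j|^{-2})$.

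At $j=0$ the fixed pressure metric is $(b+h/p)\sigma^2+r^{-1}\sum_idj_i^2$, with $r$ determined by $s$. Its derivative $2\lambda\partial_\lambda$ is $\hat C(\rho,\cdot,\cdot)$. Relative to the metric this form has a single non-zero eigenvalue, $\chi=(p+1)(h+b)/(h+pb)$. Hence
\[
L\,{\cal R}(\xi)\to2\chi(\chi-\gamma)+2(n-1)\xi_\rho(\chi+\gamma)-(n-1)(n+2)\xi_\rho^2 .
\]
Here $\xi_\rho=0$ for $R$, and $\xi_\rho=(p+1)(h+b)/(ph+b)$ for $\widetilde R$. The limit is a rational function of $b/h$ with a double pole at $h+pb=0$, so it does not vanish identically.

\subsection*{An ultra-spinning family}

From now on, except in the last subsection of appendix \ref{app:crit}, we use units with $h=1$ and put $b=-\beta$, with $0<\beta<1$. Then
\beq
u=\frac{k+\beta}{1+\beta k},\qquad \delta=\frac{1-k^2}{k(1+\beta k)},\qquad -\beta<k_i\le1. \label{units}
\eeq
Consider states with $k_1=-\alpha<0$, with $m$ further spins having $k=\kappa>0$, and with all other spins zero. The index $2$ will refer to the $m$ equal spins. The equation $Z=0$ reads
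\beq
\frac1\alpha+\frac1\beta=p-1+y,\qquad y=m\Bigl(\frac1\kappa-1\Bigr). \label{fam}
\eeq
We show that
\beq
\Gamma_V>\Gamma_P>0\qquad\text{if}\quad p\ge5,\quad \kappa\ge\tfrac23,\quad y\le1. \label{pos}
\eeq

The two sides of (\ref{fam}) are at least $4$, so $\alpha\le\frac12$ and
\[
\sum_{i\ge2}v_i^3\le\tfrac94\Bigl(\frac1\alpha+\frac1\beta\Bigr)\le\tfrac9{16}\Bigl(\frac1{\alpha^3}+\frac1{\beta^3}\Bigr).
\]
Therefore $\alpha^2W\ge\frac78$. On $Z=0$ we have $W=-[w]=|w_0|+|w_1|-mw_2$, and Lagrange's identity gives
\[
Q=-\sum_{I<I'}w_Iw_{I'}(u_I-u_{I'})^2\ge|w_0|\bigl(mw_2u_2^2-|w_1|u_1^2\bigr).
\]
Dropping non-negative terms from (\ref{GP}),
\[
\Gamma_P\ge|w_0|v_1^2t_1u_1\,\frac{K+\delta_1}{K}+m\bigl(v_2^2t_2u_2W-v_1^2t_1u_1w_2\bigr).
\]
The first term is non-negative, because $K+\delta_1=1/\beta-m\delta_2$ and $m\delta_2=y(1+\kappa)/(1+\beta\kappa)\le1/\beta$. The second is positive, because $t_2u_2>t_1u_1$ and $\alpha^2v_1^2w_2/v_2^2=1/\kappa-\kappa\le\frac56$.

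Since $-\lambda/b=\beta^2|w_0|$, we also have
\[
L(\Gamma_V-\Gamma_P)\ge|w_0|\bigl\{\beta^2|w_0|+|w_1|(\beta^2-\e^2u_1^2)+mw_2(\e^2u_2^2-\beta^2)\bigr\}.
\]
Here $\e u_2\ge u_2>\beta$. It remains to check $\e u_1<\beta$. By (\ref{units}),
\[
\frac{\beta K-pu_1}{1-\beta}=\frac{p\alpha+\beta\{(p-1)\alpha-1\}}{1-\alpha\beta}-\frac{\beta m(1-\kappa)}{1+\beta\kappa}.
\]
This is positive, since $(p-1)\alpha\ge1$ and $m(1-\kappa)\le y\le1$. So (\ref{pos}) holds.

\section{Critical points on the spinodal}\label{app:crit}

Suppose a state in the family (\ref{fam}) has $\kappa<1$ and $E_2=0$. Put $X_1=x_1\omega_1$ and $X_2=mx_2\omega_2>0$. The equations $[x\omega]=[\delta\omega]=0$ read
\[
X_1+X_2=\beta-q,\qquad \frac{X_1}\alpha-\frac{X_2}\kappa=\frac{\beta-q}\beta .
\]
Their solution is
\beq
X_1=(1-\vartheta)(\beta-q),\quad X_2=\vartheta(\beta-q),\quad \vartheta=\frac{1/\alpha-1/\beta}{1/\alpha+1/\kappa}\in(0,1). \label{X}
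\eeq
In particular $\alpha<q<\beta$.

\subsection*{Five and six dimensions}

Only states with two non-zero spins remain to be considered. If $k_1=k_2=0$ then $E_2=9/K-\beta>0$, because $K\le4$. Otherwise $Z=0$ reads $1/k_1+1/k_2=1/\beta-(p-2)$, which cannot hold with both $k_i$ negative. This leaves the family (\ref{fam}) with $m=1$ and $\kappa<1$.

In $D=5$ equation (\ref{fam}) gives $\kappa<\alpha$. Since $t^2\delta=tu(1-k^2)/k$ and $t_2u_2>t_1u_1$, we have $[t^2\delta]>0$. So $E_2>0$ by (\ref{Lag}).

In $D=6$ suppose $E_2=0$, and put $\eta_i=u_i\omega_i$. From (\ref{sums}) and (\ref{X}),
\[
\eta_1+\eta_2=3-2q,\qquad 0<\eta_1\le q-\alpha,\qquad \eta_2\le1+q .
\]
Therefore $4q\ge2+\alpha$, and $\beta>q>\frac12$.

Equation (\ref{fam}) gives $1/\alpha<1/\kappa+1$, and hence $\vartheta<1/(2+\kappa)$. As $x_2\ge1-\kappa$, the equation for $X_2$ implies
\[
(1-\kappa)(\kappa+\tfrac12)(2+\kappa)<\tfrac12 .
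\]
The left side is concave on $[0,1]$ and exceeds $\frac12$ at both $0$ and $\frac67$. So $\kappa>\frac67$, and consequently
\[
\vartheta<\tfrac7{20},\qquad \alpha>\tfrac6{13},\qquad q>\tfrac8{13},\qquad 1-u_2=\frac{(1-\kappa)(1-\beta)}{1+\beta\kappa}<\tfrac1{20}.
\]
The last bound gives $3-2q>\eta_2>\frac{19}{20}(\frac67+q)$, so $q<\frac34$.

Equation (\ref{E23}) now reads
\[
\frac{E_3}\beta=1+(1-\eta_1)^3-(\eta_2-1)^3-2q^3-3\Bigl(1-\frac q\beta\Bigr)\bigl\{(1-\vartheta)\eta_1+\vartheta\eta_2\bigr\}.
\]
Since $\eta_2>\eta_1$, the right side is lowered by replacing $q/\beta$ with $q$ and $\vartheta$ with $\frac7{20}$. With $\eta_2=3-2q-\eta_1$ the result decreases in $\eta_1$ on $[0,q-\frac6{13}]$, because $0<\eta_2-1<1-\eta_1$ there. Hence
\[
\frac{E_3}\beta>1+\bigl(\tfrac{19}{13}-q\bigr)^3-\bigl(\tfrac{32}{13}-3q\bigr)^3-2q^3-3(1-q)\bigl(\tfrac{237}{260}-\tfrac25q\bigr).
\]
This cubic has second derivative $144q-\frac{1614}{13}-\frac{12}5$, which is negative on $[\frac8{13},\frac34]$. Its values at the two ends exceed $0.13$ and $0.04$ respectively. So $E_3>0$, which completes the proof of (i).

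\subsection*{Seven or more dimensions}

Take $m=N-1\ge2$, so that $2m+1\le p\le2m+2$. Consider the rectangle
\[
\beta_0=\frac2{p-1}\le\beta\le1,\qquad 0\le y\le1,
\]
with $\alpha$ fixed by (\ref{fam}). On it $\kappa\ge\frac23$ and $\alpha\ge1/(p-1)$. Also $\alpha\le\beta$, with equality only at the corner $(\beta_0,0)$. The functions $E_2$ and $E_3$ are continuous on the closed rectangle. Since $m\delta_2\ge y$, equation (\ref{Lag}) gives
\beq
KE_2\ge|\delta_1|\Bigl\{y(\kappa+\alpha)^2-\frac{(\beta-\alpha)^2}{\beta}\Bigr\}, \label{Ebound}
\eeq
with equality when $y=0$ and strict inequality otherwise. We examine the four sides.

On $y=0$ we have $E_2\le0$, with equality only at the corner $(\beta_0,0)$.

On $y=1$ we have $\kappa=m/(m+1)$ and $\alpha>1/(2m+2)$, so $\kappa+2\alpha>1$. Then $\beta-\alpha\le\beta(1-\alpha)<\beta(\kappa+\alpha)$, and $E_2>0$.

On $\beta=\beta_0$ we have $\beta-\alpha=\alpha\beta y$, so $E_2>0$ for $y>0$. At the corner $u_1=0$ and $q=\beta_0$, and (\ref{E23}) gives $E_3=2\beta_0(1-\beta_0^2)>0$.

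On $\beta=1$ we show that $E_2=0$ implies $E_3<0$. Here $u_i=1$ and $x_i=1-k_i$ for $i\ge1$, and $pq=2+\alpha+m(1-\kappa)>2$. Also $\vartheta\le(1-\alpha)/(1+\alpha)\le2m/p<mq$. So (\ref{X}) gives $(1-\kappa)(\kappa+q)<q(1-q)$, that is,
\[
\kappa(1-\kappa)<q(\kappa-q)\le\kappa^2/4 .
\]
Hence $\kappa>\frac45$. From (\ref{fam}), $1/\alpha\ge1+2/\kappa$, so $\alpha\le\kappa/(2+\kappa)\le\frac13$.

At $\beta=1$, expanding (\ref{E23}) and using $[u\omega]=p+1$ gives
\[
E_3+(1+q)E_2=-\sum_{i=1}^N(1-k_i^2)(2\omega_i-1).
\]
With $d=\kappa(1+2\alpha)+2\alpha+\alpha^2$, equation (\ref{X}) gives
\[
\omega_1=\frac{\alpha(1+\kappa)(1-\alpha)}d,\qquad X_2=\frac{\kappa(1-\alpha)(1-\alpha^2)}d .
\]
Combining these,
\beq
-\frac{d\,E_3}{1-\alpha^2}=(1+\kappa)(1-\alpha)\Bigl(2\alpha+2\kappa-\frac\kappa{\kappa+q}\Bigr)-d . \label{flat}
\eeq
Now $\kappa-\alpha\ge\alpha(1+\kappa)$ and $(1+\kappa)^2(1-\alpha)-d\ge(6\kappa^2-3\kappa-1)/9>0$. Hence $\omega_1(\kappa-\alpha)\ge\alpha^2$, which is equivalent to $\kappa/(\kappa+q)\le1-\alpha/\kappa$. The right side of (\ref{flat}) is thus at least
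\[
(1+\kappa)(1-\alpha)(2\kappa-1+2\alpha+\alpha/\kappa)-d .
\]
This is concave in $\alpha$. It equals $2\kappa^2-1$ at $\alpha=0$ and $(\kappa^3+3\kappa^2-2)/(2+\kappa)^2$ at $\alpha=\kappa/(2+\kappa)$. Both values are positive for $\kappa>\frac45$, so $E_3<0$.

Finally put
\[
F=E_3+c\,\bigl(\tfrac12(1+\beta_0)-\beta\bigr)|E_2| .
\]
By compactness, for large $c$ we have $F>0$ on the side $\beta=\beta_0$ and $F<0$ on the side $\beta=1$. The Poincar\'e-Miranda theorem \cite{Miranda} states that two continuous functions on a rectangle have a common zero if one has weakly opposite signs on one pair of opposite sides and the other has weakly opposite signs on the other pair. So $E_2=F=0$ at some point, which must have $\beta_0<\beta<1$.

This is a critical point on $\Sigma$ with $\lambda=1-\beta^2>0$ and $2\pi T\ge p-1-m+m\kappa-\alpha-\beta>0$. By (\ref{pos}) all four scalars tend to $+\infty$ there, which proves (ii).

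\subsection*{Large dimension}

Use units with $\lambda=1$. Choose a doubly spinning reference state, of entropy $2\pi s_c$, with
\[
b=-c_0/p,\qquad j_1=p/c_1,\qquad j_2^2=c_2/p ,
\]
and vary $\zeta=s/s_c$ at fixed $J_i$. Equations (\ref{thermo}) give $-pb=c_0-2\ln\zeta+O(1/p)$ and
\beq
\frac M{s_c}=\frac p{c_1}+(p-1)\zeta+\frac{\phi(\zeta)}p+O(p^{-2}), \label{large}
\eeq
where
\[
\phi=\tfrac12\Bigl\{c_1\zeta^2+\frac{c_2}\zeta+\zeta(c_0-2\ln\zeta)^2\Bigr\}.
\]
The remainders are analytic in $1/p$, $\zeta$ and $c_0,c_1,c_2$. The expansion can therefore be differentiated, uniformly on compact sets. As $p\to\infty$,
\[
pE_2\to c_1\zeta+c_2\zeta^{-2}+4\ln\zeta+4-2c_0,\qquad \frac Zp\Big|_{\zeta=1}\to1-\frac1{c_0}-\frac1{c_0-c_1}.
\]

In the limit, the equations $E_2=E_3=Z=0$ at $\zeta=1$ become
\[
c_2=\tfrac23c_0,\qquad c_1=\tfrac43c_0-4,\qquad c_0^2-10c_0+12=0 .
\]
The root $c_0=5+\sqrt{13}$ is simple and has $0<c_1<c_0$. By the implicit function theorem there is an exact solution nearby for all large $p$. It belongs to the family (\ref{fam}) with $m=1$ and $\kappa\to1$, so (\ref{pos}) applies.

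It remains to show that $M$ lies above its tangent line at $\zeta=1$. The limit of $pE_2$ has a positive second derivative with respect to $\ln\zeta$. So for any fixed $\zeta_0\in(0,1)$ and large $p$, the function $E_2$ is positive on $[\zeta_0,e^9]$ except for a double zero at $\zeta=1$. In particular $\partial_s^4M>0$ there. For $\zeta\ge e^9$ we have $b>0$, and hence $E_2>0$. Thus $M$ is strictly convex for $\zeta\ge\zeta_0$.

For $\zeta\le\zeta_0$ use $se_i\ge(s^2+J_i^2)^{1/2}$. For large $p$ this gives
\[
\frac M{s_c}\ge\frac p{c_1}+(p-2)\zeta+\Bigl(\zeta^2+\frac{c_2}p\Bigr)^{1/2}\ge\frac p{c_1}+(p-1)\zeta+\frac{c_2}{3p\zeta_0}.
\]
By (\ref{large}), on $[0,1]$ the tangent line is at most $p/c_1+(p-1)\zeta+c'/p$, with $c'$ independent of $p$ and $\zeta_0$. Choosing $\zeta_0$ so small that $c_2>3c'\zeta_0$ completes the proof of (iii).

\end{document}
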